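\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{M_{\mathcal T}}
\newcommand{\OM}{\omega_{\lambda_1,\lambda_2}}

\begin{document}

\title{Tolman's symplectic forms and Bogomolov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lindsay and Panov that Tolman's symplectic form $\OM$ has no compatible K\"ahler metric when $\lambda_2\le 2\lambda_1$. The Riemann--Roch formula and Bogomolov's inequality produce an effective divisor whose volume would not be positive. Mori theory and classification theorems are not needed. The same divisor rules out invariant compatible K\"ahler metrics for all but at most three circle subgroups of the acting torus.
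\end{abstract}

\tableofcontents

\section{Introduction}

Tolman's manifold $\M$ is a closed $6$-manifold with symplectic forms $\OM$, $0<\lambda_1<\lambda_2$, and a Hamiltonian action of $\T^2$ with six fixed points (see Section \ref{sec:tolman}). It was built in \cite{To} to show that such an action need not preserve any K\"ahler structure. Goertsches, Konstantis and Zoller \cite{GKZ} later identified the smooth manifold $\M$ with a $\CP^1$-bundle over $\CP^2$, so K\"ahler structures on it do exist. Lindsay and Panov then proved that, for a range of parameters which includes Tolman's original form $\omega_{1,2}$, none of them is compatible with $\OM$. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.3]{LP}}]\label{main}
If $0<\lambda_1<\lambda_2\le 2\lambda_1$, then no K\"ahler metric on $\M$ is compatible with $\OM$.
\end{theorem}

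The metric is not required to have any symmetry. Restricting the action to a suitable circle gives the following consequence.

\begin{corollary}[{\cite[Corollary 1.4]{LP}}]\label{cor}
A closed symplectic manifold can have a Hamiltonian circle action with finitely many fixed points and yet have no compatible K\"ahler metric.
\end{corollary}

{\it Circle subgroups.} The second theorem of Lindsay and Panov \cite[Theorem 1.5]{LP} excludes compatible K\"ahler metrics invariant under a \emph{coprime} circle in $\T^2$, that is, one whose weights at each fixed point are pairwise coprime and different from $0,\pm1$. Our method gives somewhat more.

\begin{theorem}\label{circles}
Let $S^1\subset\T^2$ be generated by a primitive vector $(a,b)\in\Z^2$ other than $\pm(1,0)$, $\pm(1,1)$, $\pm(2,1)$. Then, for all $0<\lambda_1<\lambda_2$, no $S^1$-invariant K\"ahler metric on $\M$ is compatible with $\OM$.
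\end{theorem}

The number $b$ is a weight at one of the fixed points, so the three omitted circles are not coprime, and Theorem \ref{circles} contains the result of \cite{LP}. We make no claim about those three circles.

Both theorems are deduced from a statement in which only cohomological data appear. Throughout, a product of classes of total degree six is identified with its integral.

\begin{theorem}\label{divisor}
Let $X$ be a compact connected K\"ahler threefold with $H^2(X,\Z)=\Z\xi\oplus\Z\eta$ and
\begin{equation}\label{data}
\begin{gathered}
\xi^3=2,\qquad \xi^2\eta=\xi\eta^2=1,\qquad \eta^3=0,\\
c_1(X)=2\xi+2\eta,\qquad c_2(X)\xi=c_2(X)\eta=6 .
\end{gathered}
\end{equation}
Suppose that $\xi+t\eta$ is a K\"ahler class for some $t>1$. Then $X$ contains an effective divisor of class $\xi-k\eta$ for some integer $k\ge2$.
\end{theorem}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{LP}. It first shows that a K\"ahler structure would make $\M$ the projectivisation of a holomorphic bundle on $\CP^2$. That step uses Jupp's classification of $6$-manifolds, Mori's classification of extremal contractions in the form given in \cite{ST}, the list of Fano threefolds, and the fact that fake projective planes are not simply connected. Schwarzenberger's instability theorem for bundles on $\CP^2$ then leads to a curve of non-positive area.

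We apply instability on the threefold itself, and so never have to identify it. (In particular we do not reprove the structure theorem \cite[Theorem 1.6]{LP}.) A line bundle $L$ of class $3\xi$ has $\chi(L^{-1})=-1$, so $H^3(L^{-1})$ or $H^1(L^{-1})$ is non-zero. In the first case Serre duality gives the divisor. In the second there is a non-split extension of $L$ by $\OO_X$. It is unstable by Bogomolov's inequality, and a destabilising line bundle gives the divisor.

Passing from a class in $H^1(L^{-1})$ to a divisor in this way is Mumford's idea \cite{Mu}, from his proof of Ramanujam's vanishing theorem. It underlies the work of Reider \cite{Re} and Sakai \cite{Sa} on surfaces; see also \cite[Theorem 1.2]{DC}. What is added here is the choice of $L$ and the observation, Lemma \ref{numerical}, that (\ref{data}) forces the class of the divisor to have the required form. The invariants (\ref{data}) of $\M$ were found in \cite{GKZ,LP}. We recompute them by localisation, as in \cite{LP}, so that only the description of Tolman's manifold is taken from that paper.

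\section{Preliminary results}

This section contains the standard material that we use: localisation formulas in Section \ref{sec:loc}, the fixed point data of $\M$ in Section \ref{sec:tolman}, and Bogomolov's inequality in Section \ref{sec:bog}.

\subsection{Localisation for circle actions}\label{sec:loc}

Let a circle act in a Hamiltonian way on a closed connected symplectic $6$-manifold $M$. Let $\sigma$ be an invariant closed $2$-form, possibly degenerate, with moment map $h$. We normalise moment maps so that
\begin{equation}\label{sphere}
w\int_{\CP^1}f^*\sigma=h(f(\infty))-h(f(0))
\end{equation}
for every equivariant map $f:\CP^1\to M$, where the circle acts on $\CP^1$ with weight $w$ at $0$. Suppose that the fixed points are isolated, and let $e_j(p)$ be the $j$-th elementary symmetric function of the three weights at $p$. The Atiyah--Bott--Berline--Vergne formula \cite{AB,BV} gives
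\begin{equation}\label{abbv}
[\sigma]^3=-\sum_p\frac{h(p)^3}{e_3(p)},\qquad
c_2(M)[\sigma]=-\sum_p\frac{h(p)\,e_2(p)}{e_3(p)} .
\end{equation}
Finally, for a torus action, the curvature of an invariant connection on $\det TM$ represents $c_1(M)$ and has a moment map equal, at each fixed point, to minus the sum of the weights.

\subsection{Tolman's manifold}\label{sec:tolman}

Fix $0<\lambda_1<\lambda_2$. We need only the following properties of Tolman's manifold; see \cite[Lemma 4.1]{To}, and \cite[Sections 2.2 and 2.3]{LP} for general parameters. It is a closed connected symplectic $6$-manifold $(\M,\OM)$ with a Hamiltonian $\T^2$-action. There are six fixed points $p_1,\dots,p_6$, and each edge $p_ip_j$ of Figure \ref{fig} is the moment image of an invariant symplectic sphere $S_{ij}$. The weights at $p_i$ are the primitive vectors along the edges leaving $p_i$. The moment map takes the value $\phi_{\lambda_1,\lambda_2}(p_i)$ at $p_i$, where $\phi_{u,v}$ is given in Table \ref{tab}.

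\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0)--(4,0)--(1,3)--(0,3)--cycle;
\draw (0,0)--(1,1)--(2,1)--(4,0);
\draw (1,1)--(1,3);
\draw (2,1)--(0,3);
\foreach \x/\y in {0/0,1/1,2/1,0/3,1/3,4/0} \fill (\x,\y) circle (0.05);
\node[left] at (0,0) {$p_1$};
\node[left] at (1,1.1) {$p_2$};
\node[below] at (1.9,1) {$p_3$};
\node[left] at (0,3) {$p_4$};
\node[right] at (1,3.1) {$p_5$};
\node[right] at (4,0) {$p_6$};
\end{tikzpicture}
\caption{Fixed points and invariant spheres of $\M$.}\label{fig}
\end{figure}

\begin{table}[ht]
\[
\begin{array}{c|c|c||c|c|r|r}
 & \phi_{u,v} & \text{weights of }\T^2 & h & \text{weights of }S^1 & e_2 & e_3\\ \hline
p_1&(0,0)&(1,0),(0,1),(1,1)&0&2,1,3&11&6\\
p_2&(u,u)&(1,0),(0,1),(-1,-1)&3u&2,1,-3&-7&-6\\
p_3&(v,u)&(-1,0),(-1,1),(2,-1)&u+2v&-2,-1,3&-7&6\\
p_4&(0,u+v)&(1,0),(0,-1),(1,-1)&u+v&2,-1,1&-1&-2\\
p_5&(u,u+v)&(-1,0),(0,-1),(1,-1)&3u+v&-2,-1,1&-1&2\\
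p_6&(2u+v,0)&(-1,0),(-1,1),(-2,1)&4u+2v&-2,-1,-3&11&-6
\end{array}
\]
\caption{Fixed point data for $\T^2$ (left) and for the circle $(2,1)$ (right).}\label{tab}
\end{table}

The moment map and weights of the circle generated by $(a,b)$ are obtained by taking scalar products with $(a,b)$.

\subsection{Bogomolov's inequality}\label{sec:bog}

We use the following classical theorem \cite{Bo}, in the form valid in every dimension \cite[Theorem 7.3.1]{HL}.

\begin{theorem}[Bogomolov]\label{bog}
Let $X$ be a smooth complex projective threefold, $\kappa$ an ample rational class and $V$ a rank two vector bundle with $(c_1(V)^2-4c_2(V))\kappa>0$. Then $V$ is not slope semistable: there is a line bundle $A$ with a non-zero map $A\to V$ such that $2c_1(A)\kappa^2>c_1(V)\kappa^2$.
\end{theorem}

Here $A$ is the double dual of a destabilising rank one subsheaf. If the map vanishes along a divisor $D$, replacing $A$ by $A(D)$ only increases $c_1(A)\kappa^2$. So we may assume that the zero scheme of $A\to V$ is empty or of codimension two.

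\section{Chern classes and the cubic form of $\M$}\label{sec:top}

In this section we check that $\M$ has the invariants (\ref{data}). Table \ref{tab} shows that the sum of the weights at $p_i$ is $(2,2)-\phi_{2,2}(p_i)$. Hence $c_1(\M)$ is represented by an invariant form whose moment map, after adding a constant, has the values $\phi_{2,2}(p_i)$. Since $\lambda_1\ne\lambda_2$, we can define real classes $\xi,\eta$ by
\[
[\OM]=\lambda_1\xi+\lambda_2\eta,\qquad c_1(\M)=2\xi+2\eta .
\]
By linearity, every class $u\xi+v\eta$ is represented by an invariant form whose moment map has the values $\phi_{u,v}(p_i)$. Formula (\ref{sphere}) then gives
\begin{equation}\label{areas}
\int_{S_{12}}(u\xi+v\eta)=u,\qquad
\int_{S_{14}}(u\xi+v\eta)=\int_{S_{56}}(u\xi+v\eta)=u+v .
\end{equation}

\begin{lemma}\label{top}
The classes $\xi,\eta$ form a basis of $H^2(\M,\Z)$ and satisfy (\ref{data}).
\end{lemma}

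\begin{proof}
The Hamiltonian of the circle $(2,1)$ is a Morse function. By Table \ref{tab}, its minimum is $p_1$, followed by the points $p_2,p_4$ of index $2$ (in some order), and then by points of index $4$ and $6$. The spheres $S_{12}$ and $S_{14}$ are components of fixed sets of circle subgroups, so the gradient for a $\T^2$-invariant metric is tangent to them. They are therefore the closures of the descending discs of $p_2$ and $p_4$. Up to homotopy, $\M$ is thus obtained from the wedge $S_{12}\cup S_{14}$ by attaching cells of dimensions $4$ and $6$. The first claim now follows from (\ref{areas}).

Substituting the right half of Table \ref{tab} into (\ref{abbv}), we find
\begin{align*}
(u\xi+v\eta)^3&=\frac{(3u)^3-(u+2v)^3+(4u+2v)^3}{6}+\frac{(u+v)^3-(3u+v)^3}{2}\\
&=2u^3+3u^2v+3uv^2,\\
c_2(\M)(u\xi+v\eta)&=\frac{-21u+7(u+2v)+11(4u+2v)}{6}+\frac{(3u+v)-(u+v)}{2}\\
&=6u+6v .
\end{align*}
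Comparing coefficients gives (\ref{data}).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a numerical lemma, then Theorem \ref{divisor}, and then deduce the main result. Assume (\ref{data}), let $t>1$, and put $\kappa=\xi+t\eta$ and $\deg\alpha=\alpha\kappa^2$. Then
\begin{equation}\label{numbers}
\begin{gathered}
\deg\xi=2+2t+t^2,\qquad \deg\eta=1+2t,\qquad \kappa^3=2+3t+3t^2,\\
\xi^2\kappa=2+t,\qquad \xi\eta\kappa=1+t,\qquad \eta^2\kappa=1 .
\end{gathered}
\end{equation}

\subsection{Decompositions of the class $3\xi$}

\begin{lemma}\label{numerical}
Suppose that $3\xi=\alpha_1+\alpha_2$, where $\alpha_1,\alpha_2$ are integral classes of positive degree with $\alpha_1\alpha_2\kappa\le0$. Then the one of smaller degree is $\xi-k\eta$ for an integer $k\ge2$.
\end{lemma}

\begin{proof}
Write $\alpha_i=n_i\kappa-m_i\eta$. The number $n_i$ is the coefficient of $\xi$ in $\alpha_i$, so it is an integer. We have $n_1+n_2=3$ and $m_1+m_2=3t$. Expanding, we get
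\begin{align*}
\deg\alpha_1\deg\alpha_2-\kappa^3\cdot(\alpha_1\alpha_2\kappa)
&=\big((\deg\eta)^2-\kappa^3\cdot(\eta^2\kappa)\big)m_1m_2\\
&=(t^2+t-1)\,m_1m_2 .
\end{align*}
The left side is positive, so $m_1$ and $m_2$ have the same sign, and hence both are positive. It follows that $n_i\kappa^3=\deg\alpha_i+m_i\deg\eta>0$. After renumbering, $n_1=1$ and $n_2=2$. That is,
\[
\alpha_1=\xi-k\eta,\qquad \alpha_2=2\xi+k\eta,\qquad k\in\Z,\qquad t+k=m_1>0 .
\]
By (\ref{numbers}), the hypothesis $\alpha_1\alpha_2\kappa\le 0$ reads
\[
k(1+t+k)\ge 2(2+t).
\]
Since $1+t+k>0$, this forces $k>0$, and it fails for $k=1$. So $k\ge2$, and clearly $\deg\alpha_1<\deg\alpha_2$.
\end{proof}

\subsection{Construction of the divisor}

\begin{proof}[Proof of Theorem \ref{divisor}]
From $2=b_2(X)=h^{1,1}+2h^{0,2}$ and $h^{1,1}>0$ we get $h^{0,2}=0$. Hence every integral class in $H^2$ comes from a holomorphic line bundle, and the K\"ahler cone is open in $H^2(X,\R)$. We may therefore assume that $t>1$ is rational. By Kodaira's embedding theorem, $X$ is projective and $\kappa$ is ample. Note that a non-zero effective divisor has positive degree.

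Let $L$ be a line bundle with $c_1(L)=3\xi$. By (\ref{data}), the Chern classes of $X$ satisfy $c_1\xi^2=6$, $c_1^2\xi=20$ and $c_1c_2=24$. The Hirzebruch--Riemann--Roch formula gives
\begin{align*}
\chi(L^{-1})&=-\frac{(3\xi)^3}{6}+\frac{c_1(3\xi)^2}{4}-\frac{(c_1^2+c_2)(3\xi)}{12}+\frac{c_1c_2}{24}\\
&=-9+\frac{27}{2}-\frac{13}{2}+1=-1 .
\end{align*}
So one of the following two cases occurs.

\medskip
{\it Case 1: $H^3(X,L^{-1})\neq0$.} By Serre duality $K_X\otimes L$ has a non-zero section. Its divisor has class $\xi-2\eta$, as required.

\medskip
{\it Case 2: $H^1(X,L^{-1})\ne0$.} Then there is a non-split extension
\[
0\to\OO_X\to V\to L\to0 .
\]
Here $(c_1(V)^2-4c_2(V))\kappa=9(2+t)>0$. Theorem \ref{bog} provides a line bundle $A$, of class $\alpha$ say, with $\deg\alpha>\frac12\deg(3\xi)>0$, and a map $A\to V$ whose zero scheme $Z$ is empty or of codimension two.

Since $\deg\alpha>0$, there is no non-zero map $A\to\OO_X$, so the composite $A\to V\to L$ is non-zero. It is not an isomorphism, because the extension does not split. Thus it vanishes on a non-zero effective divisor $G$, of class $\gamma=3\xi-\alpha$, and
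\[
0<\deg\gamma<\deg\alpha .
\]
The bundle $V\otimes A^{-1}$ is an extension of line bundles of classes $\gamma$ and $-\alpha$, and it has a section with zero scheme $Z$. Therefore
\[
-\alpha\gamma\kappa=c_2(V\otimes A^{-1})\kappa=\int_Z\kappa\ge0 .
\]
By Lemma \ref{numerical}, $\gamma=\xi-k\eta$ with $k\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\OM$ is the K\"ahler form of a complex structure on $\M$. The Chern classes of this structure are those of $\OM$, and $\kappa=\xi+t\eta$ is a K\"ahler class for $t=\lambda_2/\lambda_1>1$. By Lemma \ref{top} and Theorem \ref{divisor}, there is an effective divisor of class $\xi-k\eta$ with $k\ge2$. Its degree is positive, so
\[
0<(2+2t+t^2)-k(1+2t)\le t(t-2).
\]
Hence $\lambda_2>2\lambda_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $(\M,\omega_{1,2})$ with the circle $(2,1)$. By Table \ref{tab} its fixed points are isolated, and Theorem \ref{main} applies.
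\end{proof}

\section{Proof of Theorem \ref{circles}}

In this section we intersect the divisor of Theorem \ref{divisor} with the closure of a general $\C^*$-orbit and with one of the spheres $S_{14}$, $S_{56}$.

\begin{proof}[Proof of Theorem \ref{circles}]
Changing the sign of $(a,b)$ if necessary, we may assume that $b>0$. Also $a\neq b$, since $(1,1)$ is excluded. Suppose that an invariant compatible K\"ahler metric exists. By Lemma \ref{top} and Theorem \ref{divisor}, there is an effective divisor $G$ of class $\xi-k\eta$ with $k\ge2$. We do not need $G$ to be invariant.

The circle action extends to a holomorphic $\C^*$-action, whose radial part is the gradient flow of the Hamiltonian. The Hamiltonian is a Morse--Bott function with even indices and coindices. Hence its minimum and maximum sets $F_-$ and $F_+$ are connected, and the flow lines going from $F_-$ to $F_+$ fill an open dense set. Choose a point $x\notin G$ on such a line. By the removable singularity theorem, $z\mapsto z\cdot x$ extends to an equivariant holomorphic map $f:\CP^1\to\M$ with $f(0)\in F_-$ and $f(\infty)\in F_+$. Its image is not contained in $G$. So the number
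\[
d=\int_{\CP^1}f^*(\xi-k\eta)
\]
is non-negative, and it is zero only if the image of $f$ misses $G$.

The moment map of any invariant form is constant on $F_-$ and on $F_+$. By (\ref{sphere}), $d$ is therefore the scalar product of $(a,b)$ with $\phi_{1,-k}(p_+)-\phi_{1,-k}(p_-)$, for any $\T^2$-fixed points $p_\pm\in F_\pm$. Figure \ref{fig} and Table \ref{tab} give three possibilities:
\[
\begin{array}{c|c|c|l}
 & p_- & p_+ & d\\ \hline
a\le0 & p_6 & p_4 & b(1-k)+a(k-2)<0\\
0<a<b & p_1 & p_5 & a+b(1-k)<0\\
a>b & p_1 & p_6 & a(2-k)\le0
\end{array}
\]
We conclude that $a>b$ and $d=0$. In this case $F_-=\{p_1\}$ and $F_+=\{p_6\}$, so neither $p_1$ nor $p_6$ lies on $G$.

Suppose that $b\ge2$. Of the weights $a,b,a+b$ at $p_1$, only the one along $S_{14}$ is divisible by $b$. So $S_{14}$ is a component of the fixed set of $\Z_b\subset S^1$, and hence is a complex curve. Suppose instead that $b=1$. Then $a\ge3$, since $(2,1)$ is excluded. Of the weights $-a,1-a,1-2a$ at $p_6$, only the one along $S_{56}$ is divisible by $a-1$, so in the same way $S_{56}$ is a complex curve.

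In either case, by (\ref{areas}), this curve has intersection number $1-k<0$ with $G$, and so it lies in $G$. But it passes through $p_1$ or $p_6$, a contradiction.
\end{proof}

\begin{thebibliography}{GKZ}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, \emph{Topology} 23 (1984), 1--28.

\bibitem[BV]{BV} N. Berline and M. Vergne, Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 295 (1982), 539--541.

\bibitem[Bo]{Bo} F. A. Bogomolov, Holomorphic tensors and vector bundles on projective manifolds, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 42 (1978), 1227--1287.

\bibitem[DC]{DC} G. Di Cerbo, A cohomological interpretation of Bogomolov's instability, \emph{Proc. Amer. Math. Soc.} 141 (2013), 3049--3053.

\bibitem[GKZ]{GKZ} O. Goertsches, P. Konstantis and L. Zoller, GKM theory and Hamiltonian non-K\"ahler actions in dimension $6$, arXiv:1903.11684.

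\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd edition, Cambridge University Press, 2010.

\bibitem[LP]{LP} N. Lindsay and D. Panov, Symplectic and K\"ahler structures on $\CP^1$-bundles over $\CP^2$, arXiv:1912.02785.

\bibitem[Mu]{Mu} D. Mumford, Some footnotes to the work of C. P. Ramanujam, in \emph{C. P. Ramanujam -- A Tribute}, Tata Inst. Fund. Res. Studies in Math. 8, 1978.

\bibitem[Re]{Re} I. Reider, Vector bundles of rank $2$ and linear systems on algebraic surfaces, \emph{Ann. of Math.} 127 (1988), 309--316.

\bibitem[Sa]{Sa} F. Sakai, Reider--Serrano's method on normal surfaces, in \emph{Algebraic geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417, Springer, 1990, 301--319.

\bibitem[ST]{ST} S. Schreieder and L. Tasin, K\"ahler structures on spin $6$-manifolds, arXiv:1606.09237.

\bibitem[To]{To} S. Tolman, Examples of non-K\"ahler Hamiltonian torus actions, \emph{Invent. Math.} 131 (1998), 299--310.

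\end{thebibliography}

\end{document}
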